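# Counting the extremal components of a rigid measure with Euler's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiuli and Bercovici proved that a rigid measure (honeycomb) $\mu$ and its dual satisfy $\operatorname{ext}(\mu)+\operatorname{ext}(\mu^*)=\operatorname{att}(\mu)+1$. We give a short proof. Rigidity forces the balance equations to be linearly independent, so the number of extremal components equals the number of edges minus twice the number of branch points. Adding this count for $\mu$ and $\mu^*$ gives the theorem, by Euler's formula.

## 1. The theorem

We use the definitions of [AB]. Fix unit vectors $w_1,w_2,w_3\in\mathbb R^2$ with sum zero, in counterclockwise order. Indices are read modulo 3.

The cone $\mathcal M$ consists of the *balanced* finite positive combinations of length measures on segments and half-lines parallel to the $w_j$. Balanced means that at every point $A$, the densities $\delta_j^\pm$ in the directions $\pm w_j$ from $A$ satisfy
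$$\delta_1^+-\delta_1^-=\delta_2^+-\delta_2^-=\delta_3^+-\delta_3^-,\quad\text{equivalently}\quad \sum_j(\delta_j^+-\delta_j^-)w_j=0. \tag{1}$$
The point $A$ is a *branch point* if at least three of these six densities are nonzero. A nonzero $\mu\in\mathcal M$ is *extremal* if every $\nu\in\mathcal M$ with $\nu\le\mu$ is a multiple of $\mu$.

Let $\triangle=\triangle_r$ be the closed triangle with corners $X_0=0$, $X_1=rw_1$, $X_2=r(w_1+w_2)$, and let $\triangle^\circ$ be its interior. A measure in $\mathcal M$ belongs to $\mathcal M_r$ if its branch points lie in $\triangle$ and its support outside $\triangle$ consists of half-lines $\{A+tw_j:t>0\}$ with $A\in\partial\triangle$. These points $A$ are its *exit points*. The mirror-image class $\mathcal M_r^*$ is defined with $-w_j$ in place of $w_j$.

The *attachment points* of $\mu$ are the exit points that are not corners, together with the corners whose exit half-lines include one parallel to the opposite side. Their number is $\operatorname{att}(\mu)$. A measure in $\mathcal M_r$ or $\mathcal M_r^*$ is *rigid* if no other measure in that class has the same exit points and exit densities, that is, agrees with it outside $\triangle$.

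Each nonzero $\mu\in\mathcal M_r$ has a dual $\mu^*\in\mathcal M^*_\omega$, where $\omega>0$ is the total exit density in any one direction. We recall it in Section 4. Two facts from [BCDLT, §§2–3], building on [KTW], are needed to state the theorem.

* **(A)** A nonzero rigid measure $\nu$ is, in exactly one way, a sum of extremal measures with distinct supports. The number of summands is denoted $\operatorname{ext}(\nu)$.
* **(B)** The dual of a rigid measure is rigid.

**Theorem** ([AB, Theorem 1.1]). *For every nonzero rigid $\mu\in\mathcal M_r$,*
$$\operatorname{ext}(\mu)+\operatorname{ext}(\mu^*)=\operatorname{att}(\mu)+1 .$$

### Previous work

The only proof I know of is the original one. The later paper [BL] quotes the theorem from [AB].

That proof identifies $\operatorname{ext}(\mu^*)$ with the dimension of a family of deformations of $\mu$. Trace identities bound this dimension from above. For the lower bound, each extremal summand is represented as an immersed tree, using [BLT], and the trees are perturbed by induction on their leaves. A second induction, along the descendance order of [BCDLT] and with a case analysis of branch points, shows that the perturbed trees fit together.

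### What is new

The branch points of a nonzero $\nu$ in $\mathcal M_r$ or $\mathcal M_r^*$ cut its support into segments and half-lines, which we call *edges*. Let $e(\nu)$ be the number of edges, including the unbounded ones, and let $b(\nu)$ be the number of branch points. Put
$$\chi(\nu)=e(\nu)-2b(\nu).$$

**Proposition 1.** *If $\nu$ is a nonzero rigid measure in $\mathcal M_r$ or $\mathcal M_r^*$, then $\operatorname{ext}(\nu)=\chi(\nu)$.*

**Proposition 2.** *For every nonzero $\mu\in\mathcal M_r$, rigid or not, $\chi(\mu)+\chi(\mu^*)=\operatorname{att}(\mu)+1$.*

The Theorem follows from Proposition 2 by applying Proposition 1 to $\mu$ and to $\mu^*$. This proof needs no trees, trace identity or descendance order, and it computes each of the two terms separately.

No result proved in [AB] is used. We use only the statements (A) and (B), which [AB] also takes as known. Fact (A) serves only to identify $\operatorname{ext}(\nu)$ with a dimension, and an optional appendix proves it directly.

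The tools are classical. The count $e-2b$ is Maxwell's rule for frameworks [M, C], and the motion in Section 3 is a parallel redrawing [W]. Moving a honeycomb while keeping its densities fixed is an idea used in [KT, KTW, AB]. Extremal decompositions of general tropical curves are related to framework rigidity in [BDM].

## 2. The boundary of the triangle

The boundary $\partial\triangle$ is the disjoint union of the half-open sides $S_j=(X_{j-1},X_j]$. The side $S_j$ has direction $w_j$.

**Lemma.** *Let $\mu\in\mathcal M_r$ and $A\in S_j$.*

1. *If $A$ is a branch point, then edges leave $A$ in the directions $w_j$ and $w_{j-1}$, and the latter edge is unbounded.*
2. *If $A\ne X_j$, then $A$ is an attachment point if and only if the support enters $\triangle^\circ$ from $A$.*
3. *The corner $X_j$ is an attachment point if and only if it is a branch point with an edge leaving in the direction $w_{j+1}$.*

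*Proof.* At $A$, the directions $w_{j-1}$ and $-w_{j+1}$ point out of $\triangle$. Hence $\delta_{j+1}^-=0$, and (1) becomes
$$\delta_j^+=\delta_j^-+\delta_{j+1}^+,\qquad \delta_{j-1}^+=\delta_{j-1}^-+\delta_{j+1}^+. \tag{2}$$
If either left side vanishes, then at most two densities are nonzero. This proves part 1, since there are no branch points outside $\triangle$.

By definition, $A$ is an attachment point exactly when $\delta_{j-1}^+>0$. If $A\neq X_j$, the directions pointing into $\triangle^\circ$ are $-w_{j-1}$ and $w_{j+1}$, so the second equation gives part 2.

At $X_j$ the direction $-w_{j-1}$ also points out of $\triangle$, so $\delta_{j-1}^-=0$ and $\delta_{j-1}^+=\delta_{j+1}^+\le\delta_j^+$. This gives part 3. ∎

## 3. Proof of Proposition 1

By reflection we may assume $\nu\in\mathcal M_r$. If $A$ is an endpoint of an edge $E$, let $t_{A,E}$ be the unit vector pointing from $A$ along $E$. Let $W$ be the space of real functions $s$ on the edges of $\nu$ such that
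$$\sum_{E\ni A}s(E)\,t_{A,E}=0\quad\text{at every branch point }A. \tag{3}$$
This is a system of $2b(\nu)$ scalar equations in $e(\nu)$ unknowns.

**Step 1: $\operatorname{ext}(\nu)=\dim W$.**

The nonnegative elements of $W$ form a pointed polyhedral cone $K$. Its elements are the measures in $\mathcal M$ supported in $\operatorname{supp}\nu$, and its extreme rays are spanned by the extremal ones. Since $\nu$ is positive on every edge, it lies in the interior of $K$ in $W$.

Choose one generator $\nu_1,\dots,\nu_N$ for each extreme ray. These generators span $W$. Their supports are distinct, because equal supports would give $\varepsilon\nu_i\le\nu_k$ for small $\varepsilon>0$. As an interior point, $\nu$ can be written as $\sum a_i\nu_i$ with every $a_i>0$. Thus $N=\operatorname{ext}(\nu)$.

A nontrivial relation $\sum c_i\nu_i=0$ would give a second decomposition $\nu=\sum(a_i+\varepsilon c_i)\nu_i$, contrary to (A). So the $\nu_i$ form a basis of $W$.

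**Step 2: the equations (3) are linearly independent.**

Every linear functional on $\mathbb R^2$ has the form $\det(p,\cdot)$. A linear relation among the equations is therefore a family of vectors $p_A$, one for each branch point, such that
$$\sum_A\sum_{E\ni A}s(E)\det(p_A,t_{A,E})=0$$
for all real functions $s$ on the edges. Taking the coefficient of each $s(E)$ gives
$$\begin{aligned}&p_A-p_B\ \text{ is parallel to }E&&\text{for each bounded edge }E=AB,\\ &p_A\ \text{ is parallel to }E&&\text{for each unbounded edge }E\text{ starting at }A.\end{aligned} \tag{4}$$
We must show that every $p_A$ is zero.

First let $A\in S_j$ be a branch point. By part 1 of the Lemma and (4), $p_A$ is parallel to $w_{j-1}$. Applying part 1 repeatedly, we can also follow edges from $A$ in the direction $w_j$ until we reach an unbounded edge. By (4) along this chain, $p_A$ is parallel to $w_j$. Hence $p_A=0$.

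Now, for small $\varepsilon>0$, move every branch point $A$ to $A+\varepsilon p_A$. By (4), the edges can follow their endpoints without changing direction, and each unbounded edge stays on its line. Give each moved edge its old density, and let $\nu_\varepsilon$ be the sum of the resulting measures.

The measure $\nu_\varepsilon$ is balanced, because (3) involves only directions and densities. The branch points on $\partial\triangle$ have not moved, and the others remain in $\triangle^\circ$. So $\nu_\varepsilon$ belongs to $\mathcal M_r$ and agrees with $\nu$ outside $\triangle$. By rigidity, $\nu_\varepsilon=\nu$.

Thus $A+\varepsilon p_A$ is a branch point of $\nu$ for all small $\varepsilon>0$. There are only finitely many branch points, so $p_A=0$.

The two steps give $\operatorname{ext}(\nu)=\dim W=e(\nu)-2b(\nu)$. ∎

## 4. Proof of Proposition 2

### The dual

The support of $\mu$ cuts $\triangle$ into convex polygons, which we call *cells*. Let $\Gamma$ be the plane graph formed by their vertices and sides. It contains all of $\partial\triangle$, including any parts of density zero.

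The dual is defined as follows ([BCDLT, §2], [AB, §2]). Pull the cells apart so that each edge of $\Gamma$ of density $\delta$ opens into a parallelogram whose new sides have length $\delta$ and are $60^\circ$ clockwise from that edge. Then shrink each cell to a point. Each parallelogram collapses to a segment, which is given density equal to the length of the original edge. This is $\mu^*$ on $\triangle_\omega$, and balance supplies the exit half-lines.

So a cell becomes a branch point of $\mu^*$, and an edge between two cells becomes a bounded edge. A boundary edge of $\Gamma$, of density $\delta\ge0$, becomes one unbounded edge, made up of a segment of length $\delta$ and the exit half-line continuing it. Therefore
$$b(\mu^*)=\#\{\text{cells}\},\qquad e(\mu^*)=\#\{\text{edges of }\Gamma\}. \tag{5}$$

For completeness, here is the standard reason why no coincidences spoil (5). By (1), there is a convex piecewise affine function $\varphi$ whose gradient jumps by $\delta n$ on crossing an edge of density $\delta$ in the unit normal direction $n$. The cells are its maximal domains of affinity in $\triangle$, which is why they are convex. Up to a translation and a rotation by $30^\circ$, the construction above sends:

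* a cell $F$ to the point $\nabla\varphi|_F$;
* an edge between two cells to the open segment between their gradients;
* a boundary edge of $F$ to the open half-line from $\nabla\varphi|_F$ in the outward normal direction.

In each case the image is the set of $y$ for which the given closed cell or edge is exactly the set of maximizers of $\langle x,y\rangle-\varphi(x)$ over $x\in\triangle$. The images are therefore pairwise disjoint.

### The count

Let $v$ be the number of branch points of $\mu$ in $\triangle^\circ$, and let $m$ be the number of edges of $\mu$ that meet $\triangle^\circ$. Write $\operatorname{att}(\mu)=k+c$, where $c$ counts the attachment points that are corners.

Orient each edge of $\mu$ by the vector $w_i$ parallel to it. Every edge then has an initial branch point, and for an edge that misses $\triangle^\circ$ this point lies on $\partial\triangle$. By part 1 of the Lemma, each branch point on $S_j$ starts two such edges, in the directions $w_j$ and $w_{j-1}$. An edge leaving it in the direction $w_{j+1}$ misses $\triangle^\circ$ exactly when the point is $X_j$, and by part 3 there are $c$ such edges in all. Hence $e(\mu)=m+2(b(\mu)-v)+c$, that is,
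$$\chi(\mu)=m-2v+c. \tag{6}$$

By part 2 of the Lemma, the vertices of $\Gamma$ on $\partial\triangle$ are the three corners and the $k$ non-corner attachment points. So $\Gamma$ has $v+k+3$ vertices and $m+k+3$ edges. By Euler's formula there are $m-v+1$ cells. Now (5) gives
$$\chi(\mu^*)=(m+k+3)-2(m-v+1)=2v-m+k+1. \tag{7}$$

Adding (6) and (7), we obtain $\chi(\mu)+\chi(\mu^*)=k+c+1$. This proves Proposition 2, and with it the Theorem. ∎

## Appendix (optional): a direct proof of (A)

The proof above is complete as it stands. This appendix shows that the quoted fact (A) also has a short proof. It condenses the argument of [BCDLT, §3], using the loop deformation of [KT] in place of the rigidity criterion of [KTW]. Let $\nu\in\mathcal M_r$ be nonzero and rigid.

**There are no loops.** A *loop* is a cyclic sequence of points $A_i\in\triangle^\circ$, with repetitions allowed, and directions $t_i\in\{\pm w_1,\pm w_2,\pm w_3\}$, such that:

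* $t_i$ is $t_{i-1}$ rotated counterclockwise by $\sigma_i\cdot60^\circ$, where $\sigma_i=\pm1$;
* $A_{i+1}=A_i+\ell_it_i$ with $\ell_i\ge0$, and $\ell_i=0$ only if $\sigma_i=\sigma_{i+1}=1$;
* $\operatorname{supp}\nu$ contains the segment $A_iA_{i+1}$ and has a branch at $A_i$ in the direction $z_i=t_{i-1}-t_i$.

Given a loop, put $A_i^\varepsilon=A_i+\varepsilon\sigma_iz_i$. Then
$$A_{i+1}^\varepsilon-A_i^\varepsilon=\bigl(\ell_i+\tfrac\varepsilon2(\sigma_i+\sigma_{i+1})\bigr)t_i .$$
For small $\varepsilon\ge0$, let $H_\varepsilon$ be the sum of the length measures on the segments $A_i^\varepsilon A_{i+1}^\varepsilon$ and on the half-lines $A_i^\varepsilon+\mathbb R_+z_i$. It is balanced, since $-t_{i-1}+t_i+z_i=0$.

For small $\varepsilon,\eta>0$, the measure $\nu+\eta(H_\varepsilon-H_0)$ is nonnegative, lies in $\mathcal M_r$, and agrees with $\nu$ outside $\triangle$. Unlike $\nu$, it gives mass to the segments $A_i^\varepsilon A_{i+1}^\varepsilon$. This contradicts rigidity.

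**The local equations.** No point has six branches. In $\triangle^\circ$, six left turns at such a point would form a loop, and on $S_j$ the direction $-w_{j+1}$ is missing. At each branch point choose a missing direction $-u$, taking $u=w_{j+1}$ on $S_j$. Let $u',u''$ be the directions at $120^\circ$ from $u$. Naming edges by their directions, (3) reads
$$s(u')=s(-u')+s(u),\qquad s(u'')=s(-u'')+s(u).$$
As in the Lemma, the edges $u'$ and $u''$ are present. After absent edges are dropped, each equation is either an *equality* $x=y$ or a *sum* $x=y+z$. Group the edges into the classes generated by the equalities.

**At most one sum has its left side in a given class.** Suppose two do. A shortest chain of equalities between their left sides gives a path $P$ of bounded edges from the branch point of one sum to that of the other, beginning and ending with those left sides. (Two consecutive equalities at the same point are treated as one.) At each intermediate branch point, $P$ either goes straight or turns by $60^\circ$. At a turn it uses two of $u,u',u''$, and the third is present.

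At each of its branch points, $P$ uses the edge $u'$ or $u''$. On $S_j$ these have directions $w_{j-1}$ and $w_j$. So if $P$ met $S_j$, it would contain an unbounded edge, either at once or after following $S_j$ in the direction $w_j$. Hence $P\subset\triangle^\circ$.

Now run along $P$ and back, reversing direction at each end by three left turns. At an end with left side $s(u')$, these turns require the branches $u,-u',u''$, which are all present. We have built a loop, a contradiction.

**Conclusion.** The density of $\nu$ is constant on each class. It is strictly larger on the left side of a sum than on either term of the right side. So we may solve (3) one class at a time, in order of increasing density. The values on classes containing no left side of a sum are free, and every other value is a nonnegative linear combination of these.

The cone $K$ of Section 3 is therefore linearly isomorphic to an orthant. Its element $\nu$ decomposes uniquely along its extreme rays, which is (A). ∎
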